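\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sta}{\mathcal{S}}
\newcommand{\HM}{\mathcal{T}}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\loss}{loss}

\title{Maximum hitting without generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barber determined, for large $n$, the sets $X$ for which no left-compressed intersecting family in $[n]^{(r)}$ has more members meeting $X$ than the star at $1$. We give a short proof from the definitions, based on the fact that such a family must omit one of two particular disjoint sets. Separately, we show that $n \geq 12r$ is large enough, improving a quadratic bound of Bond.
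\end{abstract}

\section{Introduction}

Let $[m,n]=\{m,\ldots,n\}$ and $[n]=[1,n]$. A \emph{family} is a subset of $[n]^{(r)}$, the collection of $r$-element subsets of $[n]$. We list the elements of a set $A$ as $a_1<\cdots<a_r$, and say that $B$ lies \emph{above} $A$, written $A\leq B$, if $a_i\leq b_i$ for every $i$. A family is \emph{left-compressed} if it is closed downwards in this order, and \emph{intersecting} if no two of its members are disjoint.

The \emph{star} $\sta=\{A\in[n]^{(r)}:1\in A\}$ has both properties. By the Erd\H{o}s--Ko--Rado Theorem \cite{EKR}, no intersecting family is larger when $n\geq 2r$. Borg \cite{Borg} asked whether the star stays ahead if we count only the members of
\[
 \A(X)=\{A\in\A: A\cap X\neq\emptyset\}.
\]
Call a non-empty set $X\subseteq[2,n]$ \emph{good} if $|\A(X)|\leq|\sta(X)|$ for every left-compressed intersecting family $\A\subseteq[n]^{(r)}$.

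\begin{question}[Borg \cite{Borg}]
Which sets are good?
\end{question}

Borg settled the case $|X|\geq r$. Two families supply sets that are not good. They are the Hilton--Milner family \cite{HM} and the `two out of three' family,
\[
 \HM=\sta([2,r+1])\cup\{[2,r+1]\},\qquad
 \D=\{A\in[n]^{(r)}:|A\cap[3]|\geq 2\},
\]
both of which are left-compressed and intersecting. Barber showed that for large $n$ these two families account for every set that is not good.

\begin{theorem}[Barber \cite{Barber}]\label{main}
Let $r\geq3$ and $n\geq 2r$, and let $X\subseteq[2,n]$ be non-empty. Suppose that $X\not\subseteq[2,r+1]$ and that one of the following holds:
\begin{enumerate}[topsep=4pt,itemsep=0pt,label={\normalfont(\roman*)}]
 \item $|X|\geq4$;
 \item $|X|=3$ and $\{2,3\}\not\subseteq X$;
 \item $|X|=2$ and $2,3\notin X$;
 \item $|X|=1$.
\end{enumerate}
Then $X$ is good, provided that $n$ is sufficiently large in terms of $r$. Every other $X$ fails to be good, for every $n\geq2r$.
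\end{theorem}

Barber's statement also assumes that $|X|\leq r$, which we shall not need.

His proof passes to maximal families, shows that they have generating sets (in the sense of Ahlswede and Khachatrian \cite{AK}) inside $[2r]$, and then examines the generators of size two. Bond \cite{Bond} used generating sets and detailed estimates to show that $n>(2+\varepsilon)r^2$ suffices for large $r$. Bowtell and Mycroft \cite{BM} reproved the theorem in the course of finding the optimal families for every $X$. They too begin with maximal families and their generators.

Our purpose is to show that this structure theory can be dispensed with. We ask only which of two fixed disjoint sets is missing from $\A$. One answer forces $\A\subseteq\D$. The other leaves $\A$ with only $O(n^{r-3})$ members outside the star, too few to pay for the members of the star that it must give up. No earlier result is used, not even the Erd\H{o}s--Ko--Rado Theorem.

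The closest earlier argument is that of Bowtell and Mycroft. Our two sets appear in their proof that $\D$ is maximal \cite[Proposition~10]{BM}, and the $\binom{n-r-2}{r-2}$ members of the star in our final count are those of \cite[Proposition~13(i)]{BM}. The comparison of leading terms, and the examples $\HM$ and $\D$, are as in \cite{Barber}. What is new is that the two sets, applied to an arbitrary $\A$, make both maximality and generators unnecessary.

Section~\ref{two} contains the one lemma that we need, and Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{improvements}, on which that proof does not depend, gives a linear bound on $n$.

\section{Two disjoint sets}\label{two}

If a left-compressed family omits a set, then it omits every set above it. We apply this to the two halves of a partition of $[2r]$.

\begin{lemma}\label{dichotomy}
Let $r\geq3$ and $n\geq2r$, and let $\A\subseteq[n]^{(r)}$ be left-compressed and intersecting. Then either $\A\subseteq\D$, or every member of $\A\setminus\sta$ has at least three elements in $[2,r+2]$.
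\end{lemma}

\begin{proof}
The $r$-sets
\[
 P=\{1\}\cup[4,r+2]\qquad\text{and}\qquad Q=\{2,3\}\cup[r+3,2r]
\]
are disjoint, so $\A$ omits at least one of them. A set $A\notin\D$ has $a_2\geq4$, so lies above $P$. Thus $P\notin\A$ gives the first alternative. A set $A\notin\sta$ with at most two elements in $[2,r+2]$ has $a_1\geq2$ and $a_3\geq r+3$, so lies above $Q$. Thus $Q\notin\A$ gives the second.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Put $Y=X\setminus\{2,3\}$. One of (i)--(iii) holds precisely when $|Y|\geq2$. We measure a family against the star by
\[
 \gain(\A)=|(\A\setminus\sta)(X)|,\qquad \loss(\A)=|(\sta\setminus\A)(X)|,
\]
so that $|\A(X)|-|\sta(X)|=\gain(\A)-\loss(\A)$. Note that $\D\setminus\sta$ consists of the sets with $A\cap[3]=\{2,3\}$, and $\sta\setminus\D$ of those with $A\cap[3]=\{1\}$.

We begin with the sets that are not good. If $X\subseteq[2,r+1]$, then $\HM$ has gain $1$ and loss $0$. So from now on we may fix $x\in X$ with $x\geq r+2$. If none of (i)--(iv) holds, then $Y=\{x\}$ and $X$ contains $2$ or $3$. Since $r\geq3$,
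\[
 \gain(\D)=\binom{n-3}{r-2}>\binom{n-4}{r-2}=\loss(\D),
\]
and again $X$ is not good.

Now let $|Y|\geq2$ or $X=\{x\}$, and let $\A$ be left-compressed and intersecting. We take the alternatives of Lemma~\ref{dichotomy} in turn.

Suppose first that $\A\subseteq\D$. Then $|\A(X)|\leq|\D(X)|$, so we need only compare $\D$ with the star. If $X=\{x\}$, then for large $n$
\[
 \gain(\D)=\binom{n-4}{r-3}<\binom{n-4}{r-2}=\loss(\D).
\]
If $|Y|\geq2$, fix two elements of $Y$ and count the members of $\sta\setminus\D$ containing exactly one of them. For large $n$ this gives
\[
 \gain(\D)\leq\binom{n-3}{r-2}<2\binom{n-5}{r-2}\leq\loss(\D).
\]

Suppose instead that every member of $\A\setminus\sta$ has three or more elements in $[2,r+2]$. If there is no such member, then $\gain(\A)=0$ and we are done. If there is one, it lies above $[2,r+1]$, so $[2,r+1]\in\A$. Hence $\A$ omits all $\binom{n-r-2}{r-2}$ sets that contain $1$ and $x$ and are disjoint from $[2,r+1]$. Therefore
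\[
 \gain(\A)\leq\binom{r+1}{3}\binom{n-4}{r-3}<\binom{n-r-2}{r-2}\leq\loss(\A)
\]
for large $n$, as the two middle terms have degrees $r-3$ and $r-2$ in $n$.

The three inequalities that required $n$ to be large involve only $n$ and $r$, so the threshold does not depend on $\A$ or $X$. \qed

\section{Improvements}\label{improvements}

Barber asked how large $n$ has to be. Bond \cite{Bond} used $\D$ and $X=\{2,4,r+2\}$ to show that the threshold is at least $(\varphi^2-o(1))r$, where $\varphi$ is the golden ratio. By allowing the pair of disjoint sets to vary, we can match this up to a constant factor.

\begin{theorem}\label{linear}
In Theorem~\ref{main}, it is sufficient that $n\geq12r$.
\end{theorem}

For $|X|=1$ and large $r$, essentially this bound follows from a theorem of Huang and Rao \cite{HR} on degrees in arbitrary intersecting families. Our argument is an application of Frankl's lattice path method \cite{Frankl}, and uses the classical reflection principle in the following form.

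\begin{lemma}\label{reflection}
Let $1\leq h\leq k\leq N$. At most $\binom{N}{k-h}$ sets $E\in[N]^{(k)}$ have $e_i\leq2i-h$ for some $i$.
\end{lemma}

\begin{proof}
As $m$ increases from $0$, the excess $|E\cap[m]|-|[m]\setminus E|$ starts at $0$ and moves in steps of size $1$. At $m=e_i$ it is $2i-e_i\geq h$. Take the first $m$ at which it equals $h$, and map $E$ to the $(k-h)$-set $E\mathbin{\triangle}[m]$. This map is injective, because $m$ is the first point at which the image has excess $-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Keep the notation of Section~\ref{proof}, with $|Y|\geq2$ or $X=\{x\}$. As before, we may assume that $[2,r+1]\in\A$. For $1\leq t\leq r$, let $U_t$ be the $r$-set whose $i$th element is $\max(i+1,\,2i-t+1)$. It consists of $[2,t+1]$ followed by $t+3,t+5,\ldots$, so it is disjoint from the $r$-set
\[
 V_t=\{1\}\cup\{t+2,t+4,\ldots,t+2r-2\}.
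\]
We have $U_r=[2,r+1]\in\A$, whereas $U_1\notin\A$ because $V_1\leq U_1$. Choose $t\in[2,r]$ with $U_t\in\A$ and $U_{t-1}\notin\A$. Then no member of $\A$ lies above $U_{t-1}$ or above $V_t$.

We first bound the gain. A member $A$ of $\A\setminus\sta$ has $a_i\geq i+1$ for all $i$ but is not above $U_{t-1}$, so $a_i-1\leq2i-t$ for some $i$. Let $\W$ be the family of all $r$-subsets of $[2,n]$ with this last property. By Lemma~\ref{reflection},
\[
 \gain(\A)\leq|\W(X)|\leq|\W|\leq\binom{n-1}{r-t}.
\]

Next we bound the loss. Let $Z$ consist of one or two elements of $X\cap[t+2,n]$. Put $N=n-t-4$, and let $w_1<\cdots<w_N$ be the first $N$ elements of $[t+3,n]\setminus Z$. By Lemma~\ref{reflection} with $h=1$, at least
\[
 L=\binom{N}{r-2}-\binom{N}{r-3}
\]
sets $E\in[N]^{(r-2)}$ have $e_i\geq2i$ for all $i$. For each such $E$ and each $z\in Z$, the set $B=\{1,z\}\cup\{w_e:e\in E\}$ lies above $V_t$, since $b_2\geq t+2$ and $b_{i+2}\geq w_{e_i}\geq t+2+2i$. These sets are distinct members of $\sta(X)$, so $\loss(\A)\geq|Z|L$.

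It remains to compare the bounds. If $m\geq n-r-4$ and $1\leq k\leq r-2$, then $m-k+1\geq10r-1>10k$, so
\[
 \binom{m}{k-1}\leq0.1\binom{m}{k}\qquad\text{and}\qquad\binom{m-1}{k}\geq0.9\binom{m}{k}.
\]
Writing $M=\binom{n-1}{r-2}$ and applying these repeatedly, we obtain
\[
 |\W|\leq0.1^{t-2}M\qquad\text{and}\qquad L\geq0.9^{t+4}M.
\]

If $t\geq3$, take $Z=\{x\}$; then $\gain(\A)\leq\loss(\A)$ because $0.1^{t-2}<0.9^{t+4}$. If $t=2$ and $|Y|\geq2$, take two elements of $Y$ for $Z$; then $\loss(\A)\geq2\cdot0.9^6M>M\geq\gain(\A)$. Finally, if $t=2$ and $X=\{x\}$, take $Z=\{x\}$. The $\binom{n-4}{r-2}\geq0.9^3M$ sets that contain $2$ and $3$ but neither $1$ nor $x$ belong to $\W$ and miss $X$, so
\[
 \gain(\A)\leq(1-0.9^3)M<0.9^6M\leq\loss(\A). \qedhere
\]
\end{proof}

We have not tried to optimise the constant. Bond conjectured that his example gives the right one, and this is not settled here.

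\begin{question}[Bond \cite{Bond}]
Is $n>\varphi^2r$ sufficient in Theorem~\ref{main}?
\end{question}

\end{document}
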